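\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chara}{char}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ab}{\mathbf{a}}

\begin{document}

\title{Linear blocks and chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 13F55; Secondary 05E45, 05C65.}
\keywords{chordal clutter, simplicial order, linear resolution, linear quotients, ample set}

\begin{abstract}
We determine the multidegrees in which Fr\"oberg's theorem has an analogue valid over all fields. For squarefree monomial ideals generated in a fixed multidegree, having a linear resolution is independent of the base field if and only if the multidegree is $(1,\ldots,1)$ or $(2,1,\ldots,1)$. In these multidegrees we characterize the ideals with linear resolution by conditions on graphs. For cubic ideals of multidegree $(2,1)$, which include the ideals of tripartite clutters, we show that linear resolution, linear quotients and chordality of the clutter are equivalent. Thus the expected relation between simplicial orders and linear resolutions, which fails for arbitrary cubic ideals, holds in every other cubic multidegree.
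\end{abstract}
\maketitle

\section*{Introduction}

Three conditions on a graph $G$ are equivalent: $G$ is chordal, the edge ideal of its complement has a linear resolution, and this ideal has linear quotients. This is due to Fr\"oberg \cite{Fr} and to Herzog, Hibi and Zheng \cite{HHZ}. It gives a combinatorial test for linearity which does not involve the base field, and by Dirac's theorem \cite{Dirac} the test can be carried out by an elimination procedure. A long-standing problem asks how much of this survives for ideals of higher degree.

Chordal clutters were introduced for this purpose in \cite{MNYZ} and \cite{BYZ}. Their circuit ideals have a linear resolution over every field. Bigdeli, Herzog, Yazdan Pour and Zaare-Nahandi \cite{BHYZ} proved that these ideals realize all Betti sequences of linear resolutions, and they expected the converse implication to hold as well. In full generality it does not. The dunce hat gives a cubic counterexample, see \cite{BF}, and Benedetti and Bolognini \cite{BB} showed that even linear quotients do not force chordality. The related conjecture of Simon has been disproved by Bolognini and Sentinelli \cite{BS}. So one has to ask for which classes of ideals the picture known for graphs remains correct.

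We study this question for the classes given by a multigrading. The variables are divided into blocks, and each generator contains $a_i$ variables from the $i$th block. A block with $a_i=1$ will be called linear. With a single block we have all squarefree ideals of a given degree, and with linear blocks only we have the ideals of multipartite clutters.

An ideal of multidegree $(2,1,\ldots,1)$ is the same thing as a family of graphs indexed by the points of a grid. In Theorem~\ref{criterion} we describe the families whose ideal has a linear resolution. Unions of the graphs over boxes of the grid must be chordal and must not create new cliques, and certain subsets of the grid must be ample. The description does not involve the field. Theorem~\ref{dichotomy} shows that no other multidegree admits such a description: apart from $(1,\ldots,1)$ and $(2,1,\ldots,1)$, every multidegree contains, for each prime $p$, an ideal whose resolution fails to be linear exactly in characteristic $p$.

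The main result is Theorem~\ref{main}. It concerns cubic ideals for which some set of variables meets every generator exactly once. For these ideals linear resolution, linear quotients and chordality of the clutter are equivalent, just as for graphs. Both the simplicial order and the order of linear quotients come from Lemma~\ref{key}, which finds an edge that can be deleted compatibly with a whole family of chordal graphs. In Corollary~\ref{cubic} we conclude that the expectation of \cite{BHYZ} is correct in every cubic multidegree except $(3)$. We do not settle the characterization problem for arbitrary ideals, and we leave open whether linearity implies chordality in multidegree $(2,1,\ldots,1)$ when there are two or more linear blocks.

The multipartite case has its own history. A criterion for points in $(\mathbb{P}^1)^k$ was stated in \cite{FGM}, and a version for multipartite clutters in \cite{Nem}. By the correction to \cite{FGM}, the criterion holds for $k=3$ and fails for $k=4$. Fl\o ystad, Gabrielsen and Mafi \cite{FlGaMa} treated these ideals by intersecting slices, as we do in Lemma~\ref{block}, and gave a homological criterion in terms of a complex of boxes. Ample sets go back to Lawrence \cite{La} and were extended to Cartesian products by Chepoi and Maat \cite{CM}. Our Proposition~\ref{ample} is an algebraic form of results in these papers, and we include a direct proof of it. Lemma~\ref{exposed} is due to Rose, Tarjan and Lueker \cite{RTL}, and the second example in Section~\ref{other} starts from a construction of Dalili and Kummini \cite{DK}.

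\section{Preliminaries}\label{pre}

This section collects the notation and the known facts on ideals, clutters and graphs that are needed later.

\subsection{Monomial ideals}
Let $K$ be a field and $S$ the polynomial ring over $K$ whose variables are indexed by a finite vertex set. For a set $F$ of vertices we put $\x_F=\prod_{v\in F}x_v$. An ideal $I$ has a \emph{$d$-linear resolution} if $\Tor_i^S(I,K)_j=0$ for $j\neq i+d$. The zero ideal is regarded as generated in degree $d$, with a $d$-linear resolution, for all $d$.

If $I$ is a squarefree monomial ideal, then $\Tor^S(I,K)$ is concentrated in squarefree multidegrees, and its component in multidegree $U$ depends only on the generators dividing $\x_U$. Suppose that $I=I_\Delta$ is the Stanley--Reisner ideal of $\Delta$ and is generated in degree $d$. By Hochster's formula, $I$ has a linear resolution if and only if
\begin{equation}\label{hochster}
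\widetilde H_i(\Delta_U;K)=0\quad\text{for all $i\geq d-1$ and all induced subcomplexes $\Delta_U$.}
\end{equation}
The ideal $I$ has \emph{linear quotients} if its generators can be ordered as $m_1,\ldots,m_r$ so that each $(m_1,\ldots,m_{i-1}):m_i$ is generated by variables. For ideals generated in one degree this implies a linear resolution over every field. We refer to \cite{HH} for these facts.

\begin{defn}
Let $\ab=(a_1,\ldots,a_s)$ be a sequence of positive integers. A squarefree monomial ideal has \emph{multidegree} $\ab$ if the vertex set is partitioned into $s$ blocks such that each minimal generator contains exactly $a_i$ variables from the $i$th block. A block with $a_i=1$ is called \emph{linear}.
\end{defn}

The order of the entries of $\ab$ is irrelevant. By merging two blocks, an ideal of multidegree $(1,1,\ldots,1)$ may also be viewed as an ideal of multidegree $(2,1,\ldots,1)$.

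\subsection{Clutters}
A \emph{$d$-uniform clutter} $\C$ is a set of $d$-subsets of the vertex set, called \emph{circuits}. Its \emph{circuit ideal} $I(\bar\C)$ is generated by the monomials $\x_F$ with $|F|=d$ and $F\notin\C$. A \emph{clique} is a set all of whose $d$-subsets are circuits. A $(d-1)$-set $e$ is \emph{simplicial} if it is contained in a circuit and
\[
\mathrm{N}_\C[e]=e\cup\{v\colon e\cup\{v\}\in\C\}
\]
is a clique. \emph{Deleting} $e$ means removing all circuits which contain $e$.

\begin{defn}
The clutter $\C$ is \emph{chordal} if it can be reduced to the empty clutter by successive deletions of simplicial sets. The sequence of deleted sets is a \emph{simplicial order}.
\end{defn}

The circuit ideal of a chordal clutter has a linear resolution over every field, see \cite[Remark~3.10]{MNYZ} and \cite{BYZ}.

\subsection{Chordal graphs}
A graph is chordal if it has no chordless cycle of length at least $4$. Fr\"oberg's theorem says that this is the case if and only if $I(\bar G)$ has a $2$-linear resolution. A vertex is \emph{simplicial} if its neighbors are pairwise adjacent. By Dirac's theorem, a chordal graph which is not complete has two non-adjacent simplicial vertices.

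An edge is \emph{exposed} if it lies in exactly one maximal clique. Equivalently, the common neighbors of its endpoints are pairwise adjacent. We write $G-e$ for the graph obtained by removing the edge $e$.

\begin{lem}[\cite{RTL}]\label{exposed}
Let $G$ be a chordal graph.
\begin{enumerate}
\item[(a)] If $e$ is an exposed edge of $G$, then $G-e$ is chordal.
\item[(b)] If $G'\subsetneq G$ is a chordal graph on the same vertices, then some exposed edge of $G$ does not belong to $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A chordless cycle of length at least $4$ in $G-e$ has $e$ as its only chord in $G$. The chord divides it into two chordless cycles of $G$, and these must be triangles. So the endpoints of $e$ have two non-adjacent common neighbors, a contradiction.

(b) We use induction on the number of vertices, and may assume that $G$ is not complete. Let $v$ be a simplicial vertex of $G$ with neighborhood $N$. All edges at $v$ are exposed, so we may assume that they belong to $G'$. Let $G''$ be obtained from $G'$ by removing $v$ and making $N$ a clique. A chordless cycle of length at least $4$ in $G''$ has at most two vertices in $N$. If it uses a new edge $ab$, we replace this edge by the path $a,v,b$. In any case we get such a cycle in $G'$, so $G''$ is chordal. If $G''\neq G\setminus v$, induction gives an exposed edge of $G\setminus v$ outside $G''$. It is not contained in $N$, and hence it is exposed in $G$.

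It remains to consider the case that, for every simplicial vertex $v$, the edges at $v$ belong to $G'$ and all edges of $G$ outside $G'$ lie in the neighborhood of $v$. Take non-adjacent simplicial vertices $v,v'$ and an edge $ab$ of $G$ outside $G'$. Then $v,a,v',b$ is a chordless cycle of $G'$, which is impossible.
\end{proof}

\section{Linear resolutions of ideals with linear blocks}\label{blocks}

We first examine the effect of one linear block on the resolution.

\begin{lem}\label{block}
Let $(I_w)_{w\in A}$ be squarefree monomial ideals in a polynomial ring $T$, all generated in degree $d$, and let $I=\sum_{w\in A}x_wI_w\subset S=T[x_w\colon w\in A]$. Then $I$ has a $(d+1)$-linear resolution if and only if $I_W=\bigcap_{w\in W}I_w$ has a $d$-linear resolution for every non-empty $W\subset A$.
\end{lem}

\begin{proof}
Consider the Koszul complex of $I$ with respect to the variables $x_w$, and take its part of degree $W$ in these variables. It is zero for $W=\emptyset$. Otherwise it is a complex of $T$-modules which has, for each $B\subset W$, the summand $\sum_{w\in W\setminus B}I_w$ in homological degree $|B|$.

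Let $u\in T$ be a monomial and $Z=\{w\in W\colon u\in I_w\}$. In the multidegree of $u$ we obtain the augmented chain complex of $\{B\subset W\colon Z\not\subset B\}$. This simplicial complex is void if $Z=\emptyset$, a cone if $\emptyset\neq Z\neq W$, and the boundary of a simplex if $Z=W$. So the only homology is in degree $|W|-1$, where it is the diagonal copy of $I_W$ in $\bigoplus_{w\in W}I_w$. Taking Koszul homology with respect to the variables of $T$ gives
\[
\Tor_i^S(I,K)_{W\cup U}\cong\Tor^T_{i-|W|+1}(I_W,K)_U .
\]
Now $|W|+|U|=i+d+1$ if and only if $|U|=(i-|W|+1)+d$, and the assertion follows.
\end{proof}

Let $V_1,\ldots,V_k$ be disjoint non-empty finite sets and $P=V_1\times\cdots\times V_k$. A \emph{box} is a set $W_1\times\cdots\times W_k$ with $\emptyset\neq W_i\subset V_i$. It is a \emph{cube} if $|W_i|\leq2$ for all $i$. The \emph{antipodal map} $c\mapsto-c$ of a cube interchanges the two elements of each $W_i$ with $|W_i|=2$. A subset of a cube is \emph{symmetric} if it is invariant under this map.

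\begin{defn}
A set $H\subset P$ is \emph{ample} if there is no cube $Q$ for which $H\cap Q$ is symmetric and $\emptyset\neq H\cap Q\neq Q$.
\end{defn}

For $c\in P$ we put $\x_c=x_{c_1}\cdots x_{c_k}$, and for $H\subset P$ we put $I(H)=(\x_c\colon c\in H)$. If $I(H)$ has a linear resolution, then so has $I(H\cap B)$ for every box $B$. For $k=1$ every $H$ is ample and $I(H)$ is generated by variables. For $k\geq2$ we write $P'=V_2\times\cdots\times V_k$ and
\[
H_w=\{p\in P'\colon (w,p)\in H\},\qquad H_W=\bigcap_{w\in W}H_w\qquad(w\in V_1,\ \emptyset\neq W\subset V_1).
\]
The monomials of degree $k-1$ in $\bigcap_{w\in W}I(H_w)$ are the generators of $I(H_W)$. Thus, by Lemma~\ref{block}, the ideal $I(H)$ has a linear resolution if and only if for all $W$
\begin{equation}\label{slices}
\bigcap_{w\in W}I(H_w)=I(H_W)\quad\text{and this ideal has a linear resolution.}
\end{equation}

\begin{prop}\label{ample}
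The ideal $I(H)$ has a linear resolution over $K$ if and only if $H$ is ample.
\end{prop}

\begin{proof}
A block with one element only multiplies the ideal by a variable, so such blocks may be omitted whenever they occur.

For the necessity it suffices to prove the following: if $P$ is a cube, $H\neq\emptyset$ is symmetric and $I(H)$ has a linear resolution, then $H=P$. This is clear for $k\leq1$. Let $k\geq2$ and $V_1=\{w,w'\}$. Then $H_{w'}=-H_w$ and both sets are non-empty, so $I(H_w)\cap I(H_{w'})\neq0$. By \eqref{slices} the symmetric set $H_w\cap H_{w'}$ is non-empty and its ideal has a linear resolution. By induction it equals $P'$, and so $H=P$.

For the sufficiency we prove the following claim by induction on $k$.

\smallskip
\emph{Suppose that $|V_i|\geq2$ for all $i$, that $I(H)$ has no linear resolution, and that $I(H\cap B)$ has a linear resolution for every box $B\neq P$. Then $P$ is a cube and $H$ is symmetric.}
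\smallskip

The claim suffices. Indeed, we may apply it to a minimal box on which linearity fails, and we note that $I(\emptyset)$ and $I(P)$ have linear resolutions by \eqref{slices}.

For $k=1$ the hypothesis cannot be satisfied, so let $k\geq2$. Condition \eqref{slices} holds for all $W\neq V_1$. Hence $N=\bigcap_{w\in V_1}I(H_w)$ has no $(k-1)$-linear resolution, and in particular $N\neq0$. A squarefree monomial belongs to $N$ if and only if its variables form a box in $P'$ which meets every $H_w$. By \eqref{slices}, applied to $H\cap(V_1\times B)$, every box $B\neq P'$ which meets every $H_w$ also meets $H_{V_1}$. Moreover $I(H_{V_1}\cap B)$ has a linear resolution for all boxes $B\neq P'$.

If $H_{V_1}\neq\emptyset$, it follows that $N=I(H_{V_1})$. By induction $P'$ is a cube and $H_{V_1}$ is symmetric.

Suppose that $H_{V_1}=\emptyset$, and let $w,w'\in V_1$ be distinct. Since $N\neq0$, condition \eqref{slices} provides points $p\in H_{V_1\setminus\{w\}}$ and $p'\in H_{V_1\setminus\{w'\}}$. The smallest box containing $p$ and $p'$ is a cube and meets $H_v$ for all $v\in V_1$, so it equals $P'$. Again $P'$ is a cube and $H_{V_1}$ is symmetric.

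The same argument applies to each block in place of $V_1$. Hence $P$ is a cube, and whenever an edge of $P$ is contained in $H$, so is the antipodal edge. Let $c\in H$. Since $I(H)$ is not principal, we can choose $c'\in H\setminus\{c\}$ which differs from $c$ in as few coordinates as possible. For the smallest box $Q$ containing $c$ and $c'$ we have $H\cap Q=\{c,c'\}$. If $Q=P$, then $-c=c'\in H$. If $Q\neq P$, then $I(H\cap Q)$ has a linear resolution, and the first part of the proof gives $Q=\{c,c'\}$. So $c$ lies on an edge contained in $H$, and again $-c\in H$.
\end{proof}

Next we allow coefficients from one more block $V_0$, which need not be linear.

\begin{prop}\label{coefficients}
Let $(I_c)_{c\in P}$ be squarefree monomial ideals in $T=K[x_v\colon v\in V_0]$, all generated in degree $d$. The ideal $I=\sum_{c\in P}\x_cI_c$ has a linear resolution if and only if
\begin{enumerate}
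\item[(i)] $H^\sigma=\{c\in P\colon \x_\sigma\in I_c\}$ is ample for every $\sigma\subset V_0$, and
\item[(ii)] $I_B=\bigcap_{c\in B}I_c$ has a $d$-linear resolution for every box $B$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=1$ this is Lemma~\ref{block}. Let $k\geq2$, and for $\emptyset\neq W\subset V_1$ put
\[
J_W=\bigcap_{w\in W}\ \sum_{p\in P'}\x_pI_{(w,p)},\qquad J'_W=\sum_{p\in P'}\x_pI_{W\times\{p\}}\subset J_W .
\]
Let $m$ be a monomial in the variables of $V_2\cup\cdots\cup V_k$. Then $m\x_\sigma\in J_W$ if and only if $m\in\bigcap_{w\in W}I(H^\sigma_w)$, and $m\x_\sigma\in J'_W$ if and only if $m\in I(H^\sigma_W)$. Therefore
\begin{equation}\label{equal}
J_W=J'_W\iff\bigcap_{w\in W}I(H^\sigma_w)=I(H^\sigma_W)\quad\text{for all }\sigma .
\end{equation}
Note also that $H^\sigma_W$ is the set which (i) attaches to $\sigma$ and the family $(I_{W\times\{p\}})_{p\in P'}$.

Assume (i) and (ii). By Proposition~\ref{ample}, \eqref{slices} and \eqref{equal}, we have $J_W=J'_W$ and all $H^\sigma_W$ are ample. By induction $J_W$ has a $(d+k-1)$-linear resolution, and Lemma~\ref{block} shows that the resolution of $I$ is linear.

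Conversely, let $I$ have a linear resolution. By Lemma~\ref{block}, each $J_W$ has a $(d+k-1)$-linear resolution. Every monomial of $J_W$ involves each of the blocks $V_2,\ldots,V_k$ and has degree at least $d$ in $V_0$. So the generators of $J_W$ have the form $\x_p\x_\tau$ with $p\in P'$ and $\tau\subset V_0$, $|\tau|=d$. It follows that $J_W=J'_W$ and that each $I_{W\times\{p\}}$ is generated in degree $d$. By induction, (ii) holds for all boxes with first factor $W$, and all $H^\sigma_W$ are ample. In view of \eqref{equal} and Proposition~\ref{ample}, the set $H^\sigma$ satisfies \eqref{slices} for every $W$. Hence it is ample.
\end{proof}

An ideal of multidegree $(2,1,\ldots,1)$ can be written in a unique way as
\[
I=\sum_{c\in P}\x_c\,I(\bar G_c),
\]
where each $G_c$ is a graph on the vertex set $V_0$. For a box $B$ we put $G_B=\bigcup_{c\in B}G_c$. We obtain the following extension of Fr\"oberg's theorem, which is the case without linear blocks.

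\begin{thm}\label{criterion}
For an ideal $I$ of multidegree $(2,1,\ldots,1)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ has a linear resolution over some field;
\item[(b)] $I$ has a linear resolution over every field;
\item[(c)] the graphs $G_c$ satisfy the conditions
\begin{enumerate}
\item[(i)] for every $\sigma\subset V_0$, the set $\{c\in P\colon\sigma\text{ is not a clique of }G_c\}$ is ample;
\item[(ii)] for every box $B$, the graph $G_B$ is chordal, and each of its cliques is a clique of $G_c$ for some $c\in B$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{coefficients} with $I_c=I(\bar G_c)$ over an arbitrary field. The two conditions (i) are identical. The ideal $I_B$ is the Stanley--Reisner ideal of the complex of all sets which are cliques of some $G_c$ with $c\in B$. The $1$-skeleton of this complex is $G_B$. So $I_B$ is generated in degree $2$ if and only if the complex is the clique complex of $G_B$, that is, $I_B=I(\bar G_B)$. In this case Fr\"oberg's theorem says that the resolution is linear if and only if $G_B$ is chordal.
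\end{proof}

\section{Simplicial orders for cubic ideals with a linear block}\label{orders}

If there is only one linear block, condition (i) of Theorem~\ref{criterion} always holds. We give the remaining condition a name.

\begin{defn}
A finite family of graphs on a common vertex set is a \emph{chordal family} if for every non-empty subfamily the union is chordal, and each clique of the union is a clique of a member of the subfamily.
\end{defn}

\begin{ex}
A chain of chordal graphs is a chordal family. Two paths of length two whose union is a $4$-cycle do not form a chordal family. Neither do the three edges of a triangle, each taken as a graph on the three vertices, although here all unions are chordal.
\end{ex}

The next lemma extends Lemma~\ref{exposed} to chordal families. We write $\F+G$ for the family $\F$ with the additional member $G$.

\begin{lem}\label{key}
Let $G'\subsetneq G$ be graphs on the same vertices, and let $\F$ be a family such that $\F+G'$ and $\F+G$ are chordal families. Then $G$ has an edge $e$ outside $G'$ with the following properties:
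\begin{enumerate}
\item[(a)] $e$ lies in a unique maximal clique $Q$ of $G$;
\item[(b)] $Q$ is a clique of every member of $\F$ which contains $e$;
\item[(c)] $\F+(G-e)$ is a chordal family.
\end{enumerate}
\end{lem}

\begin{proof}
For a set $R$ of vertices, let $O(R)$ be the set of members of $\F$ in which $R$ is a clique. Some maximal cliques of $G$ are not cliques of $G'$. Among these choose $Q_0$ such that $O=O(Q_0)$ is minimal with respect to inclusion. Let $F$ be the union of the members of $\F$ outside $O$, or the graph without edges if there are none.

The graphs $F\cup G'$ and $F\cup G$ are chordal. The set $Q_0$ is a clique of $F\cup G$. It is not a clique of $F\cup G'$, since otherwise it would be a clique of $G'$ or of a member outside $O$. By Lemma~\ref{exposed}(b) there is an edge $e$ of $F\cup G$, not in $F\cup G'$, which lies in a unique maximal clique $Q$ of $F\cup G$. Since $\F+G$ is a chordal family, $Q$ is a clique of $G$ or of a member outside $O$. The second case is excluded because $e\notin F$. Thus $Q$ is a clique of $G$, and it contains every clique of $G$ through $e$. This proves (a).

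As $e\notin F$, every member of $\F$ containing $e$ belongs to $O$. In particular $O(Q)\subset O$. But $Q$ is a maximal clique of $G$ and is not a clique of $G'$, since it contains $e$. By the choice of $Q_0$ we get $O(Q)=O$, and (b) follows.

For (c), let $\F_0$ be a possibly empty subfamily of $\F$ with union $F_0$. We have to consider the graph $F_0\cup(G-e)$.

Suppose that $e\in F_0$. Then this graph is the chordal graph $F_0\cup G$. Each of its cliques is a clique of $G$ or of a member of $\F_0$. A clique of $G$ which is not a clique of $G-e$ lies in $Q$, and by (b) it is a clique of a member of $\F_0$.

Suppose that $e\notin F_0$. Then no member of $\F_0$ belongs to $O$, so $F_0\subset F$ and $e$ is exposed in $F_0\cup G$. By Lemma~\ref{exposed}(a) the graph $F_0\cup(G-e)=(F_0\cup G)-e$ is chordal. Its cliques are the cliques of $F_0\cup G$ not containing $e$, and each of them is a clique of $G-e$ or of a member of $\F_0$.
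\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\C$ be a $3$-uniform clutter on $V\sqcup A$ such that every $3$-set which is not a circuit meets $A$ in exactly one vertex. For $w\in A$ let $G_w$ be the graph on $V$ with the edges $uv$ for which $\{w,u,v\}\in\C$. The following are equivalent:
\begin{enumerate}
\item[(a)] $I(\bar\C)$ has a linear resolution over some field;
\item[(b)] $I(\bar\C)$ has a linear resolution over every field;
\item[(c)] $(G_w)_{w\in A}$ is a chordal family;
\item[(d)] $\C$ is chordal;
\item[(e)] $I(\bar\C)$ has linear quotients.
\end{enumerate}
\end{thm}

\begin{proof}
We have $I(\bar\C)=\sum_{w\in A}x_wI(\bar G_w)$, so (a), (b) and (c) are equivalent by Theorem~\ref{criterion}. Each of (d) and (e) implies (b), as recalled in Section~\ref{pre}.

\smallskip
(c) $\Rightarrow$ (d). Let $\F=(G_w)_{w\in A}$ be a chordal family, and let $G$ be a chordal graph on $V$ which contains all $G_w$. Denote by $\C(G,\F)$ the clutter whose circuits are
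\begin{itemize}
\item the triangles of $G$,
\item the sets $\{w,u,v\}$ with $w\in A$ and $uv\in G_w$,
\item all $3$-sets with at least two vertices in $A$.
\end{itemize}
If $G$ is complete, this is $\C$. We show by induction on the number of edges of $G$ that $\C(G,\F)$ is chordal.

Suppose that $G$ has an edge, and let $G'$ be the graph on $V$ without edges. Both $\F+G$ and $\F+G'$ are chordal families. Let $e$ and $Q$ be as in Lemma~\ref{key}, and put $W=\{w\in A\colon e\in G_w\}$. The closed neighborhood of $e$ in $\C(G,\F)$ is $Q\cup W$. It is a clique, because $Q$ is a clique of $G$ and of each $G_w$ with $w\in W$. So $e$ is simplicial, unless it lies in no circuit, in which case its deletion has no effect. Deleting $e$ yields $\C(G-e,\F')$, where $\F'=(G_w-e)_{w\in A}$.

The graph $G-e$ is chordal by Lemma~\ref{exposed}(a). We check that $\F'$ is a chordal family. Let $F_0$ be the union of a subfamily of $\F$. If $e\in F_0$, then $Q$ is a clique of $F_0$ by Lemma~\ref{key}(b). Since $F_0\subset G$, the edge $e$ is exposed in $F_0$, and $F_0-e$ is chordal. If $e\notin F_0$, the union does not change. In both cases a clique of the new union is a clique of some $G_w$ in the subfamily and does not contain $e$, so it is a clique of $G_w-e$. Thus the induction hypothesis applies.

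Suppose now that $G$ has no edges. Then the circuits are the $3$-sets with at least two vertices in $A$. We delete the pairs $\{w,u\}$ with $w\in A$ and $u\in V$ in any order, skipping those which lie in no circuit. At each step the closed neighborhood of $\{w,u\}$ consists of $u$ and those $w'\in A$ for which $\{w',u\}$ has not yet been deleted, and this set is a clique. What remains is the complete $3$-uniform clutter on $A$, which is chordal, see \cite{BHYZ}.

\smallskip
(c) $\Rightarrow$ (e). Let $A=\{1,\ldots,m\}$. Let $\F_j$ be the family obtained from $(G_1,\ldots,G_m)$ by replacing $G_{j+1},\ldots,G_m$ by the complete graph on $V$. All $\F_j$ are chordal families, and $\F_{j-1}$ differs from $\F_j$ only in the $j$th member. We apply Lemma~\ref{key} repeatedly, with $G'=G_j$ and with $\F$ consisting of the other members. This leads from $\F_{j-1}$ to $\F_j$ through chordal families, removing one edge of the $j$th member at a time.

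The ideal of $\F_0$ is zero, the ideal of $\F_m$ is $I(\bar\C)$, and each step adds one generator. By Theorem~\ref{criterion} all ideals in this chain have a $3$-linear resolution. For two consecutive ones $J\subset J+(u)$ there is an exact sequence
\[
\Tor_1^S(J+(u),K)\longrightarrow\Tor_1^S(S/(J:u),K)(-3)\longrightarrow\Tor_0^S(J,K).
\]
The outer terms are concentrated in degrees $4$ and $3$, respectively. Hence the proper ideal $J:u$ is generated by variables.
\end{proof}

For tripartite clutters the theorem gives a criterion by forbidden patterns in cubes with at most eight points.

\begin{cor}\label{tripartite}
Let $H\subset V_1\times V_2\times V_3$, and let $\C$ be the $3$-uniform clutter on $V_1\cup V_2\cup V_3$ whose circuit ideal is $I(H)$. Then $\C$ is chordal if and only if $I(H)$ has linear quotients, if and only if $H$ is ample.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $V=V_1\cup V_2$ and $A=V_3$, and use Proposition~\ref{ample}.
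\end{proof}

\section{The remaining multidegrees}\label{other}

We finally show that Theorem~\ref{criterion} and Theorem~\ref{main} cannot be extended to further multidegrees, and to further cubic multidegrees, respectively.

\begin{thm}\label{dichotomy}
For a sequence $\ab$ of positive integers the following are equivalent:
\begin{enumerate}
\item[(a)] every ideal of multidegree $\ab$ with a linear resolution over one field has a linear resolution over all fields;
\item[(b)] $\ab$ is $(1,\ldots,1)$ or a permutation of $(2,1,\ldots,1)$.
\end{enumerate}
If {\rm(b)} fails, then for every prime $p$ there is an ideal of multidegree $\ab$ which has a linear resolution over $K$ if and only if $\chara K\neq p$.
\end{thm}

\begin{proof}
Proposition~\ref{ample} and Theorem~\ref{criterion} show that (b) implies (a). If (b) fails, then one entry of $\ab$ is at least $3$, or two entries are at least $2$. Multiplying an ideal by a squarefree monomial in new variables does not affect linearity. So it suffices to find the examples for $\ab=(3)$ and $\ab=(2,2)$.

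Let $\Gamma$ be a triangulation of the space obtained by attaching a disc to a circle along a map of degree $p$. If $\chara K=p$, then $H_2(\Gamma;K)\neq0$. Otherwise $\Gamma$ has no non-zero $2$-cycle over $K$, and so $H_2(\Gamma';K)=0$ for every subcomplex $\Gamma'$.

\smallskip
\emph{Multidegree $(3)$.} Take the circuit ideal of the clutter of triangles of $\Gamma$. Since $\Gamma$ does not contain the boundary of a tetrahedron, the Stanley--Reisner complex of this ideal is the union of $\Gamma$ and a complete graph. The assertion follows from \eqref{hochster}.

\smallskip
\emph{Multidegree $(2,2)$.} Let $X$ be the set of vertices and $Y$ the set of triangles of $\Gamma$. Let $\Lambda$ be the complex on $X\sqcup Y$ whose faces are the sets $\sigma\cup\tau$, where $\sigma\subset X$, $\tau\subset Y$ and $\sigma\subset y$ for all $y\in\tau$. Let $I$ be generated by the monomials $\x_F$, where $F\notin\Lambda$ has two elements in $X$ and two in $Y$. Then $I=I_\Delta$, where $\Delta$ consists of $\Lambda$ and all sets with at most one element in $X$ or at most one element in $Y$.

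Let $U=X'\cup Y'$ with $X'\subset X$ and $Y'\subset Y$. If $X'$ or $Y'$ is empty, then $\Delta_U$ is a simplex. Otherwise put
\[
\Gamma'=\{\sigma\subset X'\colon\sigma\subset y\text{ for some }y\in Y'\}\subset\Gamma .
\]
We claim that
\begin{equation}\label{suspension}
\widetilde H_i(\Delta_U;K)\cong\widetilde H_i(\Lambda_U;K)\cong\widetilde H_{i-1}(\Gamma';K)\qquad\text{for }i\geq3 .
\end{equation}
Since $\Gamma'=\Gamma$ for $U=X\cup Y$, the claim and \eqref{hochster} show that $I$ has a $4$-linear resolution if and only if $\chara K\neq p$.

For the first isomorphism consider the chain complex of the pair $(\Delta_U,\Lambda_U)$. The faces with exactly one element in $X$ span a subcomplex, which is a direct sum over $x\in X'$. The summand for $x$ is the chain complex of the simplex on $Y'$ relative to its face $\{y\in Y'\colon x\in y\}$, shifted by one. It can have homology only in degree $1$. The quotient is a direct sum over $y\in Y'$. The summand for $y$ is the chain complex of the simplex on $X'$ relative to the union of its vertices and its face $X'\cap y$, shifted by one. It can have homology only in degree $2$. Hence the pair has no homology in degrees $\geq3$, and the first isomorphism follows.

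For the second, write $\Lambda_U$ as the union of the simplex on $X'$ and the union $\Lambda'$ of the closed stars of the vertices $y\in Y'$. Any intersection of these stars is a cone, so $\Lambda'$ is contractible by the nerve theorem. The two parts intersect in $\Gamma'$, and the Mayer--Vietoris sequence completes the proof of \eqref{suspension}.
\end{proof}

\begin{cor}\label{cubic}
Let $\ab$ be one of $(3)$, $(2,1)$ and $(1,1,1)$. The ideals of multidegree $\ab$ with a linear resolution over every field are exactly the circuit ideals of chordal clutters of this multidegree if and only if $\ab\neq(3)$.
\end{cor}

\begin{proof}
For $\ab\neq(3)$ use Theorem~\ref{main} and Corollary~\ref{tripartite}. For $\ab=(3)$ we recall the known example. Let $\C$ be the set of triangles in a triangulation of the dunce hat. This complex has no non-zero $2$-cycle over any field, so $\C$ has no clique with four vertices, and $I(\bar\C)$ has a linear resolution by \eqref{hochster}. Every edge lies in at least two triangles, so no edge is simplicial, and $\C$ is not chordal.
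\end{proof}

\begin{rem}
Condition (e) of Theorem~\ref{main} does not extend to arbitrarily many linear blocks. By an example of Hall, presented in \cite{CCMW}, there is a non-empty ample set $H\subset\{0,1\}^{12}$ from which no point can be removed without destroying ampleness. By Proposition~\ref{ample}, the ideal $I(H)$ has a linear resolution but does not have linear quotients. We do not know whether the implication (b) $\Rightarrow$ (d) holds in multidegree $(2,1,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB}
B.~Benedetti and D.~Bolognini, \textit{Non-ridge-chordal complexes whose clique complex has shellable Alexander dual}, J. Combin. Theory Ser. A \textbf{180}, 105430 (2021).

\bibitem{BF}
M.~Bigdeli and S.~Faridi, \textit{Chordality, $d$-collapsibility, and componentwise linear ideals}, J. Combin. Theory Ser. A \textbf{172}, 105204 (2020).

\bibitem{BHYZ}
M.~Bigdeli, J.~Herzog, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{Simplicial orders and chordality}, J. Algebraic Combin. \textbf{45}, pp. 1021--1039 (2017).

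\bibitem{BYZ}
M.~Bigdeli, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{Stability of Betti numbers under reduction processes: towards chordality of clutters}, J. Combin. Theory Ser. A \textbf{145}, pp. 129--149 (2017).

\bibitem{BS}
D.~Bolognini and P.~Sentinelli, \textit{Non-extendably shellable skeleta of simplices}, preprint (2026). \texttt{arXiv:2605.24732}

\bibitem{CCMW}
J.~Chalopin, V.~Chepoi, S.~Moran and M.~K.~Warmuth, \textit{Unlabeled sample compression schemes and corner peelings for ample and maximum classes}, J. Comput. System Sci. \textbf{127}, pp. 1--28 (2022).

\bibitem{CM}
V.~Chepoi and M.~Maat, \textit{Ample sets in Cartesian products}, preprint (2026). \texttt{arXiv:2607.04014}

\bibitem{DK}
K.~Dalili and M.~Kummini, \textit{Dependence of Betti numbers on characteristic}, Comm. Algebra \textbf{42}, pp. 563--570 (2014).

\bibitem{Dirac}
G.~A.~Dirac, \textit{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25}, pp. 71--76 (1961).

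\bibitem{FGM}
G.~Favacchio, E.~Guardo and J.~Migliore, \textit{On the arithmetically Cohen--Macaulay property for sets of points in multiprojective spaces}, Proc. Amer. Math. Soc. \textbf{146}, pp. 2811--2825 (2018). Correction (2024): \texttt{arXiv:1702.01199}

\bibitem{FlGaMa}
G.~Fl\o ystad, I.~Gabrielsen and A.~Mafi, \textit{Polarizations of Artin monomial ideals}, preprint (2022). \texttt{arXiv:2212.09528}

\bibitem{Fr}
R.~Fr\"oberg, \textit{On Stanley--Reisner rings}, in: Topics in algebra, Banach Center Publications \textbf{26}, pp. 57--70 (1990).

\bibitem{HH}
J.~Herzog and T.~Hibi, \textit{Monomial Ideals}, GTM 260, Springer, London (2011).

\bibitem{HHZ}
J.~Herzog, T.~Hibi and X.~Zheng, \textit{Monomial ideals whose powers have a linear resolution}, Math. Scand. \textbf{95}, pp. 23--32 (2004).

\bibitem{La}
J.~Lawrence, \textit{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. \textbf{104}, pp. 155--173 (1983).

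\bibitem{MNYZ}
M.~Morales, A.~Nasrollah Nejad, A.~A.~Yazdan Pour and R.~Zaare-Nahandi, \textit{Monomial ideals with $3$-linear resolutions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23}, pp. 877--891 (2014).

\bibitem{Nem}
A.~Nematbakhsh, \textit{Linear strands of edge ideals of multipartite uniform clutters}, preprint (2018). \texttt{arXiv:1805.11432}

\bibitem{RTL}
D.~J.~Rose, R.~E.~Tarjan and G.~S.~Lueker, \textit{Algorithmic aspects of vertex elimination on graphs}, SIAM J. Comput. \textbf{5}, pp. 266--283 (1976).

\end{thebibliography}
\end{document}
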